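\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\fe}{\sim_{\mathrm{fe}}}
\DeclareMathOperator{\Sh}{Sh}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}

\title[A converse to the flow invariance of the Karoubi envelope]{A converse to the flow invariance of the Karoubi envelope of a shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costa and Steinberg proved that flow equivalent shifts have equivalent Karoubi envelopes. We weaken the hypothesis of their theorem to the point where the converse holds: two sofic shifts have equivalent Karoubi envelopes if and only if they become flow equivalent when both are multiplied by a suitable mixing shift of finite type.

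For arbitrary shifts, we allow as a factor any mixing zero-dimensional system with the shadowing property. Flow equivalence of the products is then characterized by a Morita context between the syntactic semigroups. It still preserves the Karoubi envelope and its action on the Krieger cover.

We also determine, for all shifts, the best syntactic invariant of flow equivalence, previously identified in the sofic case. It is the flow equivalence class of the product with the full shift on a Cantor alphabet. Its algebraic description involves a condition on periodic points which cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Flow equivalence identifies two homeomorphisms whose suspension flows differ only by a homeomorphism and a change of speed. On shifts it is generated by conjugacy and symbol expansion~\cite{PS}. Shifts of finite type were classified up to flow equivalence by Franks~\cite{Franks} in the irreducible case and by Boyle and Huang~\cite{Boyle,BH} in general, and the classification is effective~\cite{BSt}. Among strictly sofic shifts, Boyle, Carlsen and Eilers~\cite{BCE2} classified the irreducible ones of point extension type.

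Costa and Steinberg~\cite{CS} approached flow equivalence through the syntactic semigroup $S(X)$ of a shift $X$ and its Karoubi envelope $\KK(X)$. Their main theorem says that flow equivalent shifts have equivalent envelopes, which act in equivalent ways on the Krieger covers. They also proved that any flow invariant of sofic shifts which depends only on $S(X)$ is determined by $\KK(X)$, and they observed that this fails for general shifts. A profinite companion of the envelope was later studied in~\cite{CS2}.

These results leave two questions. The converse of the main theorem is far from true, since all irreducible shifts of finite type have equivalent envelopes. Which dynamical relation, then, does $\KK(X)$ classify? And what takes its place when $X$ is not sofic?

We answer both questions by means of direct products. For sofic shifts $X$ and $Y$, we prove that $\KK(X)$ and $\KK(Y)$ are equivalent if and only if $X\times W$ and $Y\times W$ are flow equivalent for some mixing shift of finite type $W$. Thus a single finite type factor removes every obstruction to flow equivalence except the Karoubi envelope.

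We call a factor of this kind a \emph{catalyst}. More generally, a catalyst will be any mixing zero-dimensional system with the shadowing property. We show that two arbitrary shifts become flow equivalent after multiplication by catalysts exactly when their syntactic semigroups are linked by a Morita context which is surjective on long products. This contains the main theorem of~\cite{CS}, where both catalysts are single points.

If the catalysts are required to have fixed points, the resulting relation is the best syntactic invariant of flow equivalence, with no sofic hypothesis. Algebraically, the context must now also match the elements of the two semigroups up to shift equivalence. This extra condition is automatic for finite semigroups, but not in general. We give a synchronizing shift which shows this, and which also shows that catalysts of finite type do not suffice outside the sofic class.

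Several tools are borrowed. Morita contexts for semigroups go back to Talwar~\cite{Talwar}, and Lemma~\ref{l:context} is in essence due to Lawson~\cite{Lawson}. Contexts which are not surjective are familiar from the Morita theory of nonunital rings~\cite{GM}. Passing from $pq$ to $qp$ inside a context is the idea behind~\cite[Section~13]{CS}. Row and column cuts are the positive equivalences of~\cite{Franks,Boyle,BSu}. Shift equivalence in semigroups was studied by Kim and Roush~\cite{KR2}, and our condition on periodic points is analogous to the trace condition in their work on Boolean matrices~\cite{KR1}. The role of the catalyst is modeled on that of the Cuntz algebra $\mathcal O_2$, which kills $K$-theory in tensor products.

The paper is organized as follows. Sections~\ref{s:semigroups} and~\ref{s:dynamics} contain preliminaries on semigroups and on symbolic dynamics. The main results are stated in Section~\ref{s:main}, and Section~\ref{s:examples} gives consequences and examples. The proofs occupy Sections~\ref{s:general} to~\ref{s:universal}.

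\section{Karoubi envelopes and Morita contexts}\label{s:semigroups}

\subsection{Semigroup preliminaries}

All our semigroups have a zero, which need not be listed among the generators. We write $S^1$ for $S$ with a new identity adjoined, except that $S^l$ with a variable exponent $l\ge1$ always denotes the set of products of $l$ elements. Let $E(S)$ be the set of idempotents, and put $J(S)=SE(S)S$. If $S$ is finite, then $S^n=J(S)$ for $n\geq|S|$, because among the prefixes of a product of $|S|$ factors either one is idempotent or two coincide. One says that $S$ has \emph{local units} if $S=E(S)SE(S)$.

The \emph{Karoubi envelope} $\KK(S)$ is the category with object set $E(S)$ whose arrows are the triples $(e,s,f)$ with $s\in eSf$. They are composed by $(e,s,f)(f,t,g)=(e,st,g)$.

Elements $s,t$ of a semigroup are \emph{shift equivalent}, written $s\sim t$, if there are elements $p,q$ and an integer $k\geq1$ with
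\begin{equation}\label{e:se}
sp=pt,\qquad qs=tq,\qquad pq=s^k,\qquad qp=t^k.
\end{equation}
This is an equivalence relation. One has $uv\sim vu$, and $s\sim t$ implies $s^n\sim t^n$. Since $t^{k+n}=qs^np$, the nilpotent elements form a single class, and having infinite order is preserved by $\sim$.

\subsection{Contexts}

A \emph{context} between $S$ and $T$ is a semigroup $R$ which is the union of four subsets
\[
R_{11}=S,\qquad R_{12}=P,\qquad R_{21}=Q,\qquad R_{22}=T,
\]
meeting pairwise in $\{0\}$, such that $R_{ij}R_{kl}$ is contained in $R_{il}$ if $j=k$ and is $\{0\}$ otherwise.

\begin{Def}
A context is \emph{eventually surjective} if $S^n\subseteq PQ$ and $T^n\subseteq QP$ for all large $n$. It is \emph{tight} if, in addition, every element of $S$ is shift equivalent in $R$ to an element of $T$, and vice versa.
\end{Def}

If $s\in S$ and $t\in T$ are shift equivalent, one can take $p\in P$ and $q\in Q$ in~\eqref{e:se}. This is forced unless $s$ is nilpotent, and in that case $p=q=0$ will do. As $pq\sim qp$, tightness concerns only the elements outside $PQ$ and $QP$. These are finite in number when $S$ and $T$ are finitely generated.

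\begin{Lemma}\label{l:inclusion}
If $R$ is an eventually surjective context between $S$ and $T$, then the inclusions of $\KK(S)$ and $\KK(T)$ in $\KK(R)$ are equivalences.
\end{Lemma}

\begin{proof}
The first inclusion is fully faithful because $SRS\subseteq S$. An idempotent $f$ of $R$ outside $S$ lies in $T$, so $f=f^n=qp$ with $q\in Q$ and $p\in P$. Then $pf$ and $fq$ give inverse isomorphisms between $f$ and the idempotent $pfq\in S$. The second inclusion is treated symmetrically.
\end{proof}

\begin{Lemma}\label{l:context}
If $\KK(S)$ and $\KK(T)$ are equivalent, then there is a context with $PQ=J(S)$, $QP=J(T)$ and $QPQ=Q$. It is finite if $S$ and $T$ are finite. It is tight if each of $S$ and $T$ is finite or has local units.
\end{Lemma}

\begin{proof}
Let $F\colon\KK(S)\to\KK(T)$ be an equivalence. It gives bijections $F_{ef}\colon eSf\to F(e)TF(f)$, which respect products and zeros. Let $P$ be the set of triples $(s,e,t)$ with $e\in E(S)$, $s\in Se$ and $t\in F(e)T$. Let $Q$ be the set of triples $(t,e,s)$ with $t\in TF(e)$ and $s\in eS$. Both sets are taken modulo the identifications generated by
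\[
(sx,f,t)=(s,e,F_{ef}(x)t),\qquad (tF_{ef}(x),f,s)=(t,e,xs)\qquad(x\in eSf),
\]
whenever both sides are defined. In each set, the triples with a zero outer entry lie in one class, which serves as zero. Let $S$ and $T$ act on the outer entries, and put
\[
(s,e,t)(t',f,s')=sF_{ef}^{-1}(tt')s',\qquad (t',f,s')(s,e,t)=t'F_{fe}(s's)t.
\]
These products are well defined because $F$ is a functor. For three factors from $P$, $Q$, $P$, the two bracketings give
\[
\bigl(sF_{ef}^{-1}(tt')s's'',g,t''\bigr)\quad\text{and}\quad\bigl(s,e,tt'F_{fg}(s's'')t''\bigr),
\]
which are identified. The case of $Q$, $P$, $Q$ is dual, and the other cases of associativity are immediate.

Clearly $PQ=J(S)$ and $QP=TF(E(S))T$. The latter is $J(T)$, since every idempotent of $T$ is isomorphic to some $F(e)$. Also $(t,e,s)=(t,e,e)(e,e,F(e))(F(e),e,s)$, so $QPQ=Q$.

If $S$ has local units, then $PQ=S$. If $S$ is finite, then $S^n=PQ$ for large $n$; moreover, for $s\in S$ with idempotent power $e$, taking $p=q=e$ shows that $s\sim se\in PQ$. In both cases every element of $S$ is shift equivalent to one of $QP$. The same argument applies to $T$.
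\end{proof}

\section{Symbolic dynamics}\label{s:dynamics}

\subsection{Shifts and their syntactic semigroups}

We refer to~\cite{LM} for background. Shifts are non-empty and have finite alphabets, and $\sigma$ is the shift map. Let $L(X)$ be the set of blocks of a shift $X\subseteq A^\ZZ$. Words $u,v\in A^+$ are syntactically equivalent if $xuy\in L(X)\Leftrightarrow xvy\in L(X)$ for all $x,y\in A^*$. The classes $[u]$, with the words outside $L(X)$ as zero, form the \emph{syntactic semigroup} $S(X)$; a zero is adjoined if there are no such words. It is finite exactly when $X$ is sofic. We put $\KK(X)=\KK(S(X))$.

For a left-infinite word $x$, let $C_X(x)$ be the set of right-infinite words $y$ with $x.y\in X$. Let $\F(X)$ consist of these sets and $\emptyset$. The rule $C_X(x)[u]=C_X(xu)$ defines a faithful action of $S(X)$ on $\F(X)$~\cite[Section~3.5]{CS}. This is the Krieger cover, with $\emptyset$ as a sink. The category $\KK(X)$ acts on the family of sets $\F(X)e$. Two such actions are \emph{equivalent} if they correspond, up to natural isomorphism, under an equivalence of the categories.

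\subsection{Flow equivalence}

A \emph{system} is a homeomorphism of a non-empty compact zero-dimensional metric space. A \emph{cross-section} is a clopen set which meets every orbit; its return time is bounded and locally constant. We write $\fe$ for flow equivalence.

We use the theorem of Parry and Sullivan in the following form: two systems are flow equivalent if and only if they have cross-sections whose return maps are conjugate~\cite{PS}, \cite[Section~4]{BCE1}. On shifts, it follows that $\fe$ is generated by conjugacy and \emph{symbol expansion}. The latter replaces every occurrence of a letter $\alpha$ by $\alpha\diamond$, where $\diamond$ is a new letter.

\subsection{Catalysts}

A system has the \emph{shadowing property} if, for every $\varepsilon>0$, there is $\delta>0$ such that every bi-infinite $\delta$-pseudo-orbit stays within $\varepsilon$ of some orbit.

\begin{Def}
A \emph{catalyst} is a topologically mixing system with the shadowing property.
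\end{Def}

Mixing shifts of finite type are catalysts, and so are countable products of catalysts. Two such products will be needed. The first is the full shift $\Sigma=K^\ZZ$ on the Cantor set $K=\{0,1\}^\NN$. The second is the product $Z_\infty$ of the edge shifts of all primitive graphs, each repeated infinitely often. For every mixing shift of finite type $W$ there are conjugacies
\begin{equation}\label{e:absorb}
Z_\infty\cong Z_\infty^\NN\cong W\times\Sigma\times Z_\infty.
\end{equation}

\subsection{Weighted graphs}

Let $R$ be a semigroup. A \emph{weighted graph} is a finite directed graph $G$ whose edges have weights in $R^1$. The weight of a path is the product of the weights of its edges. Let $\Sh(G)$ be the set of bi-infinite paths in which every finite subpath has non-zero weight. Edges of weight zero have no effect on $\Sh(G)$.

Let $\ZZ[R^1]$ be the semigroup ring in which the zero of $R$ is identified with $0$, ordered coefficientwise. A square matrix $M\geq0$ over this ring describes a weighted graph: the coefficient of $r$ in $M_{ik}$ is the number of edges of weight $r$ from $i$ to $k$. We write $\Sh(M)$ for its shift. For example, $X=\Sh(a_X)$, where $a_X=\sum_{\alpha\in A}[\alpha]$.

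Let $i\neq k$, and select some edges from $i$ to $k$, with total weight $s\leq M_{ik}$. The \emph{row cut} of these edges replaces each selected edge $e$ by the paths $ey$, where $y$ runs over the edges leaving $k$. It changes $I-M$ into $E_{ik}(s)(I-M)$, where $E_{ik}(s)$ is the elementary matrix with entry $s$ at $(i,k)$. The \emph{column cut} is dual, and changes $I-M$ into $(I-M)E_{ik}(s)$.

\begin{Lemma}\label{l:moves}
Each of the following operations preserves the flow equivalence class of the shift.
\begin{enumerate}
\item Keeping a set of vertices which meets every closed path, with the first-return paths as new edges.
\item Replacing $UV$ by $VU$, for non-negative matrices $U$ and $V$.
\item Performing a row or column cut.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (1), the new shift is the return map to the set of paths which are at a kept vertex at time $0$. For (2), apply (1) in two ways to $\left(\begin{smallmatrix}0&U\\V&0\end{smallmatrix}\right)$. For a row cut, note that two selected edges are never consecutive. Hence the paths whose edge at time $-1$ is not selected form a cross-section, and its return map is the new shift. Column cuts are dual.
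\end{proof}

\section{Statement of the main results}\label{s:main}

The first theorem strengthens~\cite[Theorems~4.2 and~4.3]{CS}. It has a weaker hypothesis and a stronger conclusion, and the two are equivalent.

\begin{Thm}\label{t:general}
For arbitrary shifts $X$ and $Y$, the following are equivalent.
\begin{enumerate}
\item There are catalysts $Z$ and $Z'$ with $X\times Z\fe Y\times Z'$.
\item $X\times Z_\infty\fe Y\times Z_\infty$.
\item There is an eventually surjective context between $S(X)$ and $S(Y)$.
\end{enumerate}
When they hold, $\KK(X)$ and $\KK(Y)$ are equivalent, and so are their actions on the Krieger covers.
\end{Thm}

For sofic shifts, the Karoubi envelope is a complete invariant of this relation, and the catalyst can be taken of finite type.

\begin{Thm}\label{t:sofic}
Two sofic shifts $X$ and $Y$ have equivalent Karoubi envelopes if and only if $X\times W\fe Y\times W$ for some mixing shift of finite type $W$.

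Moreover, there is a sequence $(W_n)$ of mixing shifts of finite type such that, for every sofic shift $X$, the flow equivalence class of $X\times W_n$ is eventually constant. The eventual class determines, and is determined by, the equivalence class of $\KK(X)$.
\end{Thm}

Following~\cite{CS}, a \emph{syntactic invariant of flow equivalence} is an equivalence relation on shifts which relates any two flow equivalent shifts and any two shifts with isomorphic syntactic semigroups. The last theorem describes the finest such relation on the class of all shifts. Its restriction to sofic shifts was found in~\cite[Theorem~4.6]{CS}.

\begin{Thm}\label{t:universal}
For arbitrary shifts $X$ and $Y$, the following are equivalent.
\begin{enumerate}
\item Every syntactic invariant of flow equivalence relates $X$ and $Y$.
\item $X\times\Sigma\fe Y\times\Sigma$.
\item There are catalysts $Z$ and $Z'$, each having a fixed point, such that $X\times Z\fe Y\times Z'$.
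\item There is a tight context between $S(X)$ and $S(Y)$.
\item $X$ and $Y$ are related by the equivalence relation generated by flow equivalence and by the passage from a shift to its product with $\{0,1\}^\ZZ$.
\end{enumerate}
\end{Thm}

\section{Consequences and examples}\label{s:examples}

Lemmas~\ref{l:inclusion} and~\ref{l:context} give a class, larger than the sofic shifts, on which all the relations above coincide.

\begin{Cor}\label{c:complete}
Suppose that each of $S(X)$ and $S(Y)$ is finite or has local units. Then each condition in Theorems~\ref{t:general} and~\ref{t:universal} holds if and only if $\KK(X)$ and $\KK(Y)$ are equivalent.\qed
\end{Cor}

This applies to Markov--Dyck and Markov--Motzkin shifts, whose syntactic semigroups are quotients of inverse semigroups. For sofic shifts the conditions are decidable, as the envelopes are finite. Eventually conjugate sofic shifts have equivalent envelopes~\cite[Section~11]{CS}, so Theorem~\ref{t:sofic} also gives the following.

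\begin{Cor}
If $X$ and $Y$ are eventually conjugate sofic shifts, then $X\times W\fe Y\times W$ for some mixing shift of finite type $W$.\qed
\end{Cor}

The rest of this section concerns the hypotheses of the theorems.

\begin{Rmk}
Neither mixing nor shadowing can be dropped from the definition of a catalyst. Every shift $V$ satisfies $V\times V^\NN\cong V^\NN$. If $V$ is the even shift, then $V^\NN$ is mixing. If $V$ consists of two fixed points, then $V^\NN$ has the shadowing property. In neither case is $\KK(V)$ equivalent to the envelope of a point.

In Theorem~\ref{t:sofic}, the shift $W$ must depend on the pair. Indeed, if $W$ has matrix $M$, then its product with the full $m$-shift has the flow invariant $\det(I-mM)$, which is unbounded in $m$. The same invariant shows that no full shift serves for the pair formed by the full $2$-shift and the full $3$-shift.
\end{Rmk}

\begin{Example}\label{ex:gap}
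Let $X\subseteq\{a,b\}^\ZZ$ be the shift defined by forbidding $ba^nb$ whenever $n$ is not a power of $2$. The powers of $s=[a]$ are distinct and non-zero. The letter $b$ is synchronizing, so $[w]^2\in\{[w],0\}$ for every word $w$ containing $b$. Hence a product in $S(X)$ has infinite order only if all its factors are powers of $s$.

Let $W$ be the edge shift of a primitive graph. The non-zero elements of $S(X\times W)$ are the triples $(i,[w],k)$ such that $w\in L(X)$ and there is a path of length $|w|$ from $i$ to $k$. The elements of infinite order are those of the form $(i,s^n,i)$, and we call $n$ the \emph{degree}. Two of them are shift equivalent exactly when their degrees agree. For necessity, the middle entries of $p$ and $q$ in~\eqref{e:se} must be powers of $s$, and the first equation then compares the degrees. For sufficiency, use $(i,s^{ln},k)$ and $(k,s^{ln},i)$ with $l$ large.

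Now let $W'$ be another such edge shift, and consider a tight context between $S(X\times W)$ and $S(X\times W')$. Shift equivalence is compatible with powers, so passing from one semigroup to the other multiplies all degrees by one rational constant. On each side the degrees have greatest common divisor $1$, and so the constant is $1$. This has two consequences.

First, let $W$ have no fixed point and let $W'$ be a point. Degree $1$ occurs on one side only, so no tight context exists. Thus the synchronizing shifts $X$ and $X\times W$ satisfy the conditions of Theorem~\ref{t:general}, but not those of Theorem~\ref{t:universal}. In particular, their Karoubi envelopes are equivalent, and yet a syntactic invariant of flow equivalence separates them.

Second, suppose that $X\times W\fe X\times W'$. Apply parts (2) and (3) of Proposition~\ref{p:context} below to these two shifts, with one-point catalysts. The periodic orbits lying over $a^\infty$ must correspond, with the same least periods. Hence $W$ and $W'$ have the same number of points of each period. This is impossible for $W'=\{0,1\}^\ZZ\times W$. So $X$ and $Y=X\times\{0,1\}^\ZZ$ have isomorphic syntactic semigroups, but $X\times W$ and $Y\times W$ are not flow equivalent for any mixing shift of finite type $W$.
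\end{Example}

We do not know whether every non-sofic shift belongs to a pair with this last property.

\section{The proof of Theorem~\ref{t:general}}\label{s:general}

\subsection{From a flow equivalence to a context}

\begin{Prop}\label{p:context}
Let $X\subseteq A^\ZZ$ and $Y\subseteq B^\ZZ$ be shifts, and let $Z,Z'$ be catalysts with $X\times Z\fe Y\times Z'$. There is an eventually surjective context $R$ between $S=S(X)$ and $T=S(Y)$ with the following properties.
\begin{enumerate}
\item $R$ acts on the union of $\F(X)$ and $\F(Y)$, made disjoint except for $\emptyset$. Each of $S$ and $T$ acts as usual on its own part and sends the other part to $\emptyset$.
\item If $Z$ and $Z'$ have fixed points, then $R$ is tight.
\item If $Z$ and $Z'$ are single points, then there is a bijection between the periodic orbits of $X$ and of $Y$ such that $[u]\sim[v]$ whenever $u$ and $v$ spell one least period of corresponding orbits.
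\end{enumerate}
\end{Prop}

\begin{proof}
There are a system $\rho\colon\Omega\to\Omega$ and embeddings $\xi\colon\Omega\to X\times Z$ and $\eta\colon\Omega\to Y\times Z'$ which conjugate $\rho$ to the return maps to cross-sections. If $\xi(\omega)=(x,\zeta)$ has return time $l$, put $f(\omega)=x_{[0,l-1]}$. Define $g(\omega)\in B^+$ likewise from $\eta$. Both maps are locally constant.

Let $\mathcal U$ be a clopen partition of $\Omega$ on whose members $f$ and $g$ are constant. Form the graph with vertex set $\mathcal U$ and an edge from $U$ to $V$ whenever $\rho(U)$ meets $V$. Give this edge the two labels $f(U)$ and $g(U)$, and extend $f$ and $g$ to finite and infinite paths by concatenation. A path is \emph{genuine} if it is traced by an orbit segment of $\rho$.

\emph{Step 1: comparing the labels.} We claim that, if $\mathcal U$ is fine enough, every bi-infinite path $z$ satisfies
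\begin{equation}\label{e:labels}
f(z)\in X\iff g(z)\in Y.
\end{equation}
Let $z=(U_n)$, with $x=f(z)\in X$. Choose $\omega_n\in U_n\cap\rho^{-1}(U_{n+1})$. Concatenate the orbit segments of length $|f(\omega_n)|$ starting at the points $\xi(\omega_n)$. This gives a pseudo-orbit $(x^{(i)},\zeta^{(i)})$ in $X\times Z$ with $x^{(i)}_0=x_i$. Its jumps tend to zero uniformly with the mesh of $\mathcal U$, and hence so does the distance from $x^{(i)}$ to $\sigma^ix$.

Given $\varepsilon>0$, shadowing in $Z$ therefore provides, for small mesh, a point $(x,\zeta)$ whose orbit stays within $\varepsilon$ of the pseudo-orbit. Take $\varepsilon$ smaller than the distances between the following finitely many disjoint clopen sets: the complement of $\xi(\Omega)$, and the images of the level sets of $g$. The orbit of $(x,\zeta)$ then visits $\xi(\Omega)$ exactly when the pseudo-orbit does, and with the same values of $g$. Hence $g(z)\in Y$. The converse is symmetric. Fix such a partition $\mathcal U$.

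\emph{Step 2: lifting words to paths.} Choose $r\ge1$ and a clopen partition $\mathcal Z$ of $Z$ such that membership of $(x,\zeta)$ in each $\xi(U)$ depends only on $x_{[-r,r-1]}$ and on the member of $\mathcal Z$ containing $\zeta$. Since $Z$ is mixing, we may enlarge $r$ so that any two members of $\mathcal Z$ are joined by orbit segments of every length at least $r$. We take $r$ large enough for $Y\times Z'$ as well.

A word over $A$ \emph{leaves} $U$ if it is $f(c)$ for a genuine path $c$ of length at least $2r$ starting at $U$. It \emph{enters} $U$ if it is $f(c)$ for such a path ending at $U$. The same terms are used for words over $B$, with $g$ in place of $f$. If $a$ leaves $U$ and $a'$ enters $V$, then:
\begin{enumerate}
\item[(i)] each block $awa'$ of $X$, with $w\in A^*$, is $f(e)$ for a path $e$ from $U$ to $V$;
\item[(ii)] each right-infinite word $ax$ occurring in $X$ is $f(z)$ for a path $z$ starting at $U$;
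\item[(iii)] each left-infinite word $xa'$ occurring in $X$ is $f(z)$ for a path $z$ ending at $V$.
\end{enumerate}
To prove (i), write $a=f(c_1c_2)$ and $a'=f(c_3c_4)$, where $c_1c_2$ and $c_3c_4$ are genuine and $|c_1|=|c_4|=r$. Let $\omega$ and $\omega'$ be the points at which the corresponding orbit segments are cut. Extend $awa'$ to $x\in X$, with the two cuts at positions $0$ and $m\geq2r$. Choose $\zeta$ so that it and its $m$-th iterate lie in the same members of $\mathcal Z$ as the second coordinates of $\xi(\omega)$ and $\xi(\omega')$. By the choice of $r$, the orbit of $(x,\zeta)$ between times $0$ and $m$ traces a path $c$ from the end of $c_1$ to the start of $c_4$. Take $e=c_1cc_4$. Statements (ii) and (iii) are proved in the same way, with a single cut. All three have analogues for $Y$.

\emph{Step 3: the context.} Let $a\in A^+$ enter $U$ and let $b\in B^+$ leave $U$. Define $\pi=\pi(a,U,b)$ on sets $F$ of right-infinite words over $A$ by
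\[
F\pi=\{y\mid by=g(z')\text{ and }af(z')\in F\text{ for some path $z'$ starting at }U\}.
\]
Note that $F\pi=\emptyset$ if no word of $F$ begins with $a$. We claim that
\begin{equation}\label{e:pi}
C_X(x)\pi=C_Y(g(z)b)\quad\text{if $z$ ends at $U$ and }f(z)=xa.
\end{equation}
Indeed, by~\eqref{e:labels}, the condition $af(z')\in C_X(x)$ is equivalent to $g(z)g(z')\in Y$. This gives one inclusion, and the other then follows from (ii) for $Y$. If there is no path $z$ as in~\eqref{e:pi}, then $xa$ does not occur in $X$ by (iii), and $C_X(x)\pi=\emptyset$. Thus $\pi$ maps $\F(X)$ to $\F(Y)$. Symmetrically, if $b'$ enters $V$ and $a'$ leaves $V$, we have a map $\kappa(b',V,a')$ from $\F(Y)$ to $\F(X)$.

Identify $S$ and $T$ with their faithful actions, and let the empty word act as the identity. For $w\in B^*$ we claim that
\begin{equation}\label{e:pairing}
\pi(a,U,b)\,[w]\,\kappa(b',V,a')=[af(e)a']
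\end{equation}
if $e$ is a path from $U$ to $V$ with $g(e)=bwb'$, and that the product is $0$ if there is no such path. Evaluate it at $C_X(x)$. If there is no path $z$ as in~\eqref{e:pi}, both sides give $\emptyset$. Otherwise the first two factors give $C_Y(g(z)bw)$. If $e$ exists, then $g(ze)=g(z)bwb'$, and the analogue of~\eqref{e:pi} for $\kappa$ yields $C_X(f(ze)a')=C_X(xaf(e)a')$. If $e$ does not exist, then $bwb'\notin L(Y)$ by (i), so no word of $C_Y(g(z)bw)$ begins with $b'$, and the result is $\emptyset$.

Let $P$ consist of $0$ and the maps $s\pi t$, with $s\in S^1$ and $t\in T^1$. Let $Q$ consist of $0$ and the maps $t\kappa s$. Extend all maps to the union of $\F(X)$ and $\F(Y)$ by the value $\emptyset$. By~\eqref{e:pairing} and its symmetric version, $PQ\subseteq S$ and $QP\subseteq T$. Hence $R=S\cup P\cup Q\cup T$ is a context satisfying (1).

\emph{Step 4: long words.} Return times are bounded, so every sufficiently long block of $X$ has a factor $f(c_1c_2c_3c_4)$, where the path is genuine and each $c_i$ has length $2r$. Let $U$ and $V$ be the ends of $c_1$ and $c_3$. By~\eqref{e:pairing}, the class of this factor is
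\[
\pi(f(c_1),U,g(c_2))\,\kappa(g(c_3),V,f(c_4)).
\]
As $PQ$ is an ideal of $S$, we get $S^n\subseteq PQ$ for large $n$. Likewise $T^n\subseteq QP$.

\emph{Step 5: periodic points.} Let $c$ be a closed path at $U$, traced by a periodic point of $\rho$ during one or more periods. Put $s=[f(c)]$, $t=[g(c)]$, $a=f(c)^{2r}$ and $b=g(c)^{2r}$. The words $a$ and $b$ both enter and leave $U$, so we may set $p=\pi(a,U,b)$ and $q=\kappa(b,U,a)$. By~\eqref{e:pairing}, $pq=s^{8r}$ and $qp=t^{8r}$.

If $z$ ends at $U$ and $f(z)=xa$, then $f(zc)=xf(c)a$. So both $sp$ and $pt$ send $C_X(x)$ to $C_Y(g(z)g(c)b)$. If there is no such $z$, then neither $xa$ nor $xf(c)a=xaf(c)$ occurs in $X$, and both maps send $C_X(x)$ to $\emptyset$. Thus $sp=pt$, and symmetrically $tq=qs$. Therefore $[f(c)]\sim[g(c)]$.

This proves (3), because the periodic orbits of $\rho$ then correspond bijectively to those of $X$ and to those of $Y$, and cyclically conjugate words have shift equivalent classes. For (2), let $[w]\in S$. If it is nilpotent, then $[w]\sim0\in T$. Otherwise $w^\infty\in X$. Pairing $w^\infty$ with a fixed point of $Z$ shows that a cyclic conjugate of $w$ is $f(c)$, with $c$ as above. So $[w]\sim[g(c)]\in T$. The same argument applies to $T$.
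\end{proof}

\subsection{From a context to a flow equivalence}

Call an extension $E\to X$ \emph{absorbed} if $E\times Z_\infty$ and $X\times Z_\infty$ are conjugate over $X$. Since $Z_\infty\cong Z_\infty^\NN$, a countable fiber product over $X$ of absorbed extensions is absorbed.

\begin{Lemma}\label{l:absorbed}
Let $H$ be a finite graph with edges labeled by letters of $X$, and let $E$ be the shift of its bi-infinite paths with label in $X$. Suppose that there are $n\geq1$ and a locally constant map $x\mapsto V(x)$, from $X$ to non-empty sets of vertices, such that:
\begin{enumerate}
\item every path in $E$ with label $x$ is in $V(x)$ at time $0$;
\item for $m\geq n$, any $v\in V(x)$ and $v'\in V(\sigma^mx)$ are joined by a path labeled $x_{[0,m-1]}$.
\end{enumerate}
Then $E\to X$ is absorbed.
\end{Lemma}

\begin{proof}
Let $W$ be the mixing shift of finite type formed by the bi-infinite concatenations of the words $10^{n-1}$ and $10^n$. By~\eqref{e:absorb}, it is enough to find a conjugacy $E\times W\times\Sigma\to X\times W\times\Sigma$ over $X\times W$. For each non-empty finite set $D$ of vertices or of paths, fix a homeomorphism $h_D\colon D\times K\to K$.

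Fix $(x,w)\in X\times W$, and call $i$ \emph{marked} if $w_i=1$. A path with label $x$ amounts to a vertex $v_i\in V(\sigma^ix)$ for each marked $i$, together with a path $\gamma_i$ from $v_i$ to the next such vertex. Here $\gamma_i$ ranges over the non-empty finite set $D_i$ of paths with the required ends and label. Given also $k\in\Sigma$, forget the path and replace $k_i$, at each marked $i$, by
\[
h_{V(\sigma^ix)}\bigl(v_i,h_{D_i}(\gamma_i,k_i)\bigr).
\]
This map is continuous and commutes with the shift. It is bijective: from arbitrary new coordinates one recovers first all the $v_i$, hence the sets $D_i$, and then the $\gamma_i$ and $k_i$.
\end{proof}

\begin{Lemma}\label{l:expansion}
If $X$ and $X'$ are flow equivalent shifts, then $X\times Z_\infty\fe X'\times Z_\infty$.
\end{Lemma}

\begin{proof}
We may assume that $X'$ is the symbol expansion of $X$ at $\alpha$. For a system $Z$, let $E(Z)$ be the skew product over $X$ in which $Z$ advances two steps at $\alpha$ and one step at every other letter. Let $E'(Z)$ be the skew product over $X'$ in which $Z$ stands still at $\diamond$ and advances one step at every other letter.

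If $W$ is the edge shift of a primitive graph, then Lemma~\ref{l:absorbed} applies to both $E(W)$ and $E'(W)$. For $E(W)$, use the vertices of the graph, with an edge labeled $\alpha$ for each path of length two, and an edge labeled $\beta$ for each edge and each letter $\beta\ne\alpha$. Here $V(x)$ is the set of all vertices. For $E'(W)$, take a copy of each edge for each letter of $X$, and subdivide the copies labeled $\alpha$ so that they read $\alpha\diamond$. Here $V(x)$ is the set of new vertices if $x_0=\diamond$, and the set of old vertices otherwise.

Both constructions turn products into fiber products, so $E(Z_\infty)$ and $E'(Z_\infty)$ are absorbed. Thus $X'\times Z_\infty\cong E'(Z_\infty)\times Z_\infty$. In the latter system, the return map to the set where the current letter is not $\diamond$ is $E(Z_\infty)\times Z_\infty\cong X\times Z_\infty$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{t:general}]
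Clearly (2) implies (1), and (1) implies (3) by Proposition~\ref{p:context}. By part (1) of that proposition, the actions of $\KK(X)$ and $\KK(Y)$ are the restrictions of one action of $\KK(R)$ along the equivalences of Lemma~\ref{l:inclusion}. This proves the last assertion of the theorem.

Assume (3), with $S(X)^n\subseteq PQ$ and $S(Y)^n\subseteq QP$. For each block of $X$ whose length lies in $[n,2n-1]$, write its class as a product of an element of $P$ and an element of $Q$. Do the same, in the opposite order, for $Y$. Let $p$ and $q$ be the sums, with multiplicities, of the chosen elements of $P$ and of $Q$. Then $pq=\sum_{w\in\mathcal W}[w]$ for a finite family $\mathcal W$ of words, possibly with repetitions, which includes all those blocks of $X$.

Let $H$ be the bouquet with one cycle spelling each member of $\mathcal W$, and let $E$ be the shift of its paths with label in $X$. Let $V(x)$ consist of the central vertex and those other vertices whose cycle is spelled in $x$, in the corresponding position, around time $0$. Every block of length at least $n$ is a concatenation of members of $\mathcal W$. So Lemma~\ref{l:absorbed} applies, with the bound $n+2\max_{w\in\mathcal W}|w|$, and $E\to X$ is absorbed.

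By Lemma~\ref{l:moves}(1) we have $E\fe\Sh(pq)$. Lemma~\ref{l:expansion} now gives $X\times Z_\infty\fe\Sh(pq)\times Z_\infty$. Likewise $Y\times Z_\infty\fe\Sh(qp)\times Z_\infty$. Since $\Sh(pq)\fe\Sh(qp)$, one more application of Lemma~\ref{l:expansion} proves (2).
\end{proof}

\section{The proof of Theorem~\ref{t:sofic}}\label{s:sofic}

We attach a canonical flow equivalence class to each Karoubi envelope, and then construct a catalyst which moves a given sofic shift into that class.

Let $S$ be the syntactic semigroup of a sofic shift, and let $j$ be the sum of the non-zero elements of $J(S)$. Since $J(S)^2=J(S)$, we have $j^2\geq j$. For $m\in\ZZ[S^1]$ put
\[
\Gamma(m)=\begin{pmatrix}m^2&m^3-2m\\ m&m^2\end{pmatrix}.
\]
The reason for this choice is that $I-\Gamma(m)$ is a product of three elementary matrices.

\begin{Lemma}\label{l:independence}
Let $N\geq2$ be an integer, and suppose that $Nj\leq m,m'\leq\frac12N^2j$. Then $\Gamma(m)$ and $\Gamma(m')$ are non-negative and $\Sh(\Gamma(m))\fe\Sh(\Gamma(m'))$.
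\end{Lemma}

\begin{proof}
For $u,v\in\ZZ[S^1]$, consider the rows $x=(m,u)$ and $z=(m,v)$ and the column $y=(m,m')^{\mathsf T}$. Define a $3\times3$ matrix, with indices $0,1,2$, by
\[
M(u,v)=\begin{pmatrix}xy&xyz-x-z\\ y&yz\end{pmatrix}.
\]
Then
\[
I-M(u,v)=\begin{pmatrix}1&x\\0&I\end{pmatrix}\begin{pmatrix}1&0\\-y&I\end{pmatrix}\begin{pmatrix}1&z\\0&I\end{pmatrix}.
\]
Consequently, if $M(u,v)\geq0$ and $0\leq s\leq M(u,v)_{02}$, then $M(u+s,v)$ is a row cut of $M(u,v)$, and $M(u,v+s)$ is a column cut.

Take $u=-j$ and put $c=xy=m^2-jm'$. Then $c\geq\frac12N^2j^2\geq\frac12N^2j$, and so
\[
cj\geq m',\qquad cm\geq2m,\qquad cm'\geq2m'.
\]
The top row of $M(-j,0)$ is $(c,\ cm-2m,\ j)$, so $M(-j,0)\geq0$. A row cut with $s=j$ leads to $M(0,0)$. In this matrix, vertex $2$ has no incoming edge, and deleting it leaves $\Gamma(m)$.

On the other hand, there is a sequence of cuts
\[
M(-j,0)\longrightarrow M(-j,j)\longrightarrow M(-j,m')\longrightarrow M(m',m').
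\]
They use $s=j$, $s=m'-j$ and $s=m'+j$. They are allowed because the $(0,2)$ entries of the first three matrices are $j$, $cj$ and $cm'+j-m'$. Hence $\Sh(\Gamma(m))\fe\Sh(M(m',m'))$. Interchanging $m$ and $m'$ changes this last matrix only by interchanging the vertices $1$ and $2$. The lemma follows.
\end{proof}

Since $N+1\leq\frac12N^2$ for $N\geq3$, the shifts $\Sh(\Gamma(Nj))$ with $N\geq3$ all lie in one flow equivalence class. Denote it by $\Phi(S)$. By Lemma~\ref{l:independence}, if $m\geq0$ has support $J(S)\setminus\{0\}$, then
\begin{equation}\label{e:large}
\Sh(\Gamma(Nm))\in\Phi(S)\quad\text{for all large }N.
\end{equation}

\begin{Lemma}\label{l:morita}
If $S$ and $T$ are syntactic semigroups of sofic shifts with equivalent Karoubi envelopes, then $\Phi(S)=\Phi(T)$.
\end{Lemma}

\begin{proof}
Take the finite context of Lemma~\ref{l:context}. Let $p$ and $q$ be the sums of the non-zero elements of $P$ and of $Q$. The supports of $pq$ and $qp$ are $J(S)\setminus\{0\}$ and $J(T)\setminus\{0\}$. As $QPQ=Q$, we have $qpqpq\geq q$. So, for $N\geq2$,
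\[
V=\begin{pmatrix}N^2qpq&N^3qpqpq-2Nq\\ Nq&N^2qpq\end{pmatrix}\geq0.
\]
With $U=pI$, we have $UV=\Gamma(Npq)$ and $VU=\Gamma(Nqp)$. Apply Lemma~\ref{l:moves}(2) and~\eqref{e:large}.
\end{proof}

\begin{Lemma}\label{l:catalyst}
For every finite family of sofic shifts there is a mixing shift of finite type $W$ such that $X\times W\in\Phi(S(X))$ for each member $X$.
\end{Lemma}

\begin{proof}
Each ring $\ZZ[S(X)^1]$ has finite rank. So there is a non-zero polynomial $\chi\in\ZZ[t]$ with $\chi(a_X)=0$ for all members $X$. Write $\chi=t^{d_0}\chi_0$, with $\chi_0(0)\neq0$. Choose $d\geq d_0$ with $d\geq|S(X)|$ for all $X$. Then choose $l\geq\max\{1,\deg\chi_0\}$ so that every non-zero element of each $J(S(X))=S(X)^d$ is the class of a word whose length lies in $[d,d+l]$. Put
\[
\mu=t^d+t^{d+1}+\cdots+t^{d+l}.
\]
The support of $\mu(a_X)$ is then exactly $J(S(X))\setminus\{0\}$.

Since $t$ is invertible in $\mathbb Q[t]/(\chi_0)$, the monomials $t^{3d},\dots,t^{3d+l}$ span this algebra. Let $\theta$ be a rational combination of them with $\theta\equiv\mu\pmod{\chi_0}$. Both polynomials are divisible by $t^{d_0}$, so $\theta\equiv\mu\pmod\chi$. Hence $\theta(a_X)=\mu(a_X)$ for all $X$.

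The coefficients of $\mu^3$ are positive in all degrees from $3d$ to $3d+3l$. Therefore, if $N$ is large and divisible by the denominators of $\theta$, the matrix
\[
M(t)=\begin{pmatrix}N^2\mu^2&N^3\mu^3-2N\theta\\ N\mu&N^2\mu^2\end{pmatrix}
\]
has non-zero entries with non-negative integer coefficients and no constant term. By construction, $M(a_X)=\Gamma(N\mu(a_X))$ for every $X$.

Start with two vertices. For each monomial $t^k$ in an entry $M(t)_{ii'}$, counted with multiplicity, attach a new path of length $k$ from $i$ to $i'$. The resulting graph is strongly connected and has cycles of lengths $2d$ and $2d+1$. Its edge shift $W$ is therefore mixing.

If $M_0$ is the adjacency matrix of this graph, then $X\times W$ is conjugate to $\Sh(a_XM_0)$. Keeping only the two original vertices, Lemma~\ref{l:moves}(1) gives
\[
X\times W\fe\Sh(M(a_X))=\Sh\bigl(\Gamma(N\mu(a_X))\bigr).
\]
For large $N$, this shift lies in $\Phi(S(X))$ by~\eqref{e:large}.
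\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{t:sofic}]
Up to renaming letters there are countably many sofic shifts. Enumerate them, and let $W_n$ be given by Lemma~\ref{l:catalyst} for the first $n$. For every sofic shift $X$ we then have $X\times W_n\in\Phi(S(X))$ for all large $n$.

If $\KK(X)$ and $\KK(Y)$ are equivalent, then $\Phi(S(X))=\Phi(S(Y))$ by Lemma~\ref{l:morita}. So $X\times W_n\fe Y\times W_n$ for all large $n$. Conversely, if $X\times W\fe Y\times W$ for one mixing shift of finite type $W$, then the envelopes are equivalent by Theorem~\ref{t:general}.
\end{proof}

\section{The proof of Theorem~\ref{t:universal}}\label{s:universal}

To \emph{duplicate} a letter of a shift is to replace it by two freely interchangeable letters. Let $\approx$ be the equivalence relation on shifts generated by flow equivalence and duplication. We show that each condition of the theorem is equivalent to $X\approx Y$. The main point is that a tight context implies $X\approx Y$.

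For weighted graphs, write $G\approx H$ if $\Sh(G)\approx\Sh(H)$. Duplicating an edge does not change the class of a graph. Let $G+x$ denote $G$ with a new edge of weight $x$ between specified vertices. An element is \emph{realized} from $i$ to $k$ if it is $0$ or the weight of a non-empty path from $i$ to $k$.

\begin{Lemma}\label{l:edge}
For a new edge from $i$ to $k$, we have $G+x\approx G$ in each of the following cases.
\begin{enumerate}
\item $x$ is realized from $i$ to $k$ in $G$.
\item $i\neq k$ and, for each edge $k\to l$ of weight $y$, the element $xy$ is realized from $i$ to $l$ in $G$.
\item $i\neq k$ and, for each edge $l\to i$ of weight $y$, the element $yx$ is realized from $l$ to $k$ in $G$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (1), we may suppose that $x$ is the weight of a path $e_1\cdots e_n$. After duplicating $e_1$ in both graphs, we may assume that $e_1$ occurs only once in this path. Occurrences of the word $e_1\cdots e_n$ then cannot overlap. Duplicate the letter $e_1\cdots e_n$ in the $n$-block presentation of $\Sh(G)$. The result consists of the points of $\Sh(G)$ with some occurrences of the word marked. Contracting each marked occurrence to one edge is a flow equivalence onto $\Sh(G+x)$.

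In (2), a row cut of the new edge produces $G$ with additional edges of weights $xy$, and these can be deleted by (1). Case (3) is dual.
\end{proof}

Cases (2) and (3) do not allow us to add a loop. This is where shift equivalence is needed.

\begin{Lemma}\label{l:loop}
Let $u\neq v$ be vertices of $G$. Suppose that $G$ has edges $u\to u$, $u\to v$ and $v\to u$ of weights $s$, $p$ and $q$, and that $t$ satisfies~\eqref{e:se}. Suppose also that, for every edge $v\to l$ of weight $y$ and every $n\geq1$, the element $t^ny$ is realized from $v$ to $l$. Then adding a loop of weight $t$ at $v$ gives $G+t\approx G$.
\end{Lemma}

\begin{proof}
Let $G_1$, $G_2$ and $G_3$ be obtained from $G$ by adding a vertex $w$ and three edges, as follows:
\begin{align*}
G_1&:\quad v\xrightarrow{\ t\ }w, & &w\xrightarrow{\ t\ }w, & &w\xrightarrow{\ q\ }u;\\
G_2&:\quad v\xrightarrow{\ tq\ }w, & &w\xrightarrow{\ s\ }w, & &w\xrightarrow{\ 1\ }u;\\
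G_3&:\quad u\xrightarrow{\ s\ }w, & &w\xrightarrow{\ s\ }w, & &w\xrightarrow{\ 1\ }u.
\end{align*}
We prove that $G+t\approx G_1\approx G_2\approx G_3\approx G$.

Let $v\to l$ be an edge of $G$ of weight $y$. In $G_1$, the element $t^ky=qpy$ is realized from $w$ to $l$. By Lemma~\ref{l:edge}(3) and the hypothesis, we can add edges $w\to l$ of weights $t^{k-1}y,\dots,ty,y$, in this order. Do this for every such edge of $G$. By Lemma~\ref{l:edge}(1), we may then delete all edges leaving $w$ except the loop and one copy of each edge of $G$ leaving $v$. The resulting graph is obtained from $G+t$ by splitting $v$ according to whether the preceding edge is the new loop. Its shift is conjugate to $\Sh(G+t)$. Thus $G_1\approx G+t$.

The graphs $G_1$ and $G_2$ differ only in their weight functions $\lambda_1$ and $\lambda_2$. Put $\phi(w)=q$, and $\phi(l)=1$ for $l\neq w$. Since $tq=qs$, every path $\gamma$ from $i$ to $l$ satisfies
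\[
\lambda_1(\gamma)\phi(l)=\phi(i)\lambda_2(\gamma).
\]
A subpath of a point of $\Sh(G_1)$ can be extended to the right, within that point, to a path $\gamma$ which either ends outside $w$ or is followed by $k$ loops at $w$. As $qp=t^k$, in both cases $\lambda_1(\gamma)\phi(l)\neq0$. Hence $\lambda_2(\gamma)\neq0$. So $\Sh(G_1)\subseteq\Sh(G_2)$. Extending to the left and using $pq=s^k$ gives the reverse inclusion.

In $G_2$, the element $s^{k+1}=ptq$ is realized from $u$ to $w$. By Lemma~\ref{l:edge}(2), we can add edges $u\to w$ of weights $s^k,\dots,s$, in this order. The edges of weights $s^k,\dots,s^2$, and the edge $v\to w$ of weight $tq=qs$, can then be deleted by Lemma~\ref{l:edge}(1). Thus $G_2\approx G_3$.

Finally, perform a row cut of the edge $w\to u$ in $G_3$. Apart from a duplicated loop at $w$, the result is the splitting described above, now for $G$ with a second loop of weight $s$ at $u$. Hence $G_3\approx G+s\approx G$.
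\end{proof}

\begin{Prop}\label{p:tight}
If there is a tight context between $S=S(X)$ and $T=S(Y)$, then $X\approx Y$.
\end{Prop}

\begin{proof}
Choose $n\geq 2$ with $S^n\subseteq PQ$ and $T^n\subseteq QP$. The sets $S\setminus S^n$ and $T\setminus T^n$ are finite. For each of their elements, choose a shift equivalent element of the other semigroup, and connecting elements as in~\eqref{e:se}.

Let $S_0\subseteq S$ and $T_0\subseteq T$ be finite sets containing the chosen elements of $S$ and $T$, and the classes of all words of length less than $2n$. Let $P_1\subseteq P$ and $Q_1\subseteq Q$ be finite sets containing the connecting elements, such that $S_0\cap S^n\subseteq P_1Q_1$ and $T_0\cap T^n\subseteq Q_1P_1$. Put
\[
P_0=P_1\cup S_0P_1,\qquad Q_0=Q_1\cup T_0Q_1.
\]
Let $H$ be the graph on two vertices $u,v$ with loops $S_0$ at $u$, loops $T_0$ at $v$, edges $P_0$ from $u$ to $v$, and edges $Q_0$ from $v$ to $u$. The construction is symmetric, so it suffices to prove that $\Sh(H)\approx X$.

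For $1\leq l\leq n$, let $H_l$ be obtained from $H$ by keeping at $v$ only the loops in $T_0\cap T^l$. Thus $H_1=H$. These loops generate $T^l$, since a word of length at least $l$ can be cut into pieces whose lengths lie in $[l,2l-1]$.

The loops of $H_n$ at $v$ lie in $Q_1P_1$, so they can be deleted by Lemma~\ref{l:edge}(1). Next, eliminate $v$ by Lemma~\ref{l:moves}(1). This leaves a one-vertex graph whose weights lie in $S$ and include the classes of all letters. By Lemma~\ref{l:edge}(1) again, $\Sh(H_n)\approx X$.

Let $l<n$. We pass from $H_{l+1}$ to $H_l$ by adding the missing loops $t\in T^l\setminus T^{l+1}$ one at a time, and we check that Lemma~\ref{l:loop} applies. As $t\notin T^n$, the required edges $s,p,q$ are present. Let $m\geq1$, and let $y$ be the weight of an edge leaving $v$.

If the edge is a loop, then $t^my\in T^{l+1}$, so it is realized. Otherwise $t^my=t'q'$ with $t'\in T$ and $q'\in Q_1$. If $t'\in T^n$, then $t'$ is realized by loops at $v$, and hence $t'q'$ is realized. If $t'\notin T^n$, then $t'\in T_0$ and $t'q'\in Q_0$. Thus $H_l\approx H_{l+1}$, and so $\Sh(H)\approx X$.
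\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{t:universal}]
Let $X'$ be the symbol expansion of $X$ at $\alpha$, and let $X''$ be obtained from $X$ by duplicating $\alpha$. For a finite or Cantor alphabet $D$, consider in $X'\times D^\ZZ$ the cross-section where the current letter is not $\diamond$. Its return map consists of the points of $X$ in which each $\alpha$ carries an element of $D\times D$ and each other letter carries an element of $D$.

Take $D=K$. Since $K\times K$ is homeomorphic to $K$, we get $X'\times\Sigma\fe X\times\Sigma$. Since $\{0,1\}\times K$ is homeomorphic to $K$, we also have $X''\times\Sigma\cong X\times\Sigma$. Thus $X\approx Y$ implies (2). Clearly (2) implies (3). By Proposition~\ref{p:context}, (3) implies (4), and by Proposition~\ref{p:tight}, (4) implies $X\approx Y$.

Now take $D=\{0,1\}$. The return map above is conjugate to $X''\times D^\ZZ$, so $X'\times D^\ZZ\fe X''\times D^\ZZ$. Hence the relation in (5) contains duplication, and $X\approx Y$ implies (5). As $S(X\times D^\ZZ)\cong S(X)$, condition (5) implies (1).

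Finally, by Lemma~\ref{l:edge}(1), two one-vertex graphs whose weights generate the same semigroup are related by $\approx$. So $\approx$ is itself a syntactic invariant of flow equivalence, and (1) implies $X\approx Y$.
\end{proof}

\end{document}
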